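\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
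\numberwithin{equation}{section}

\title{\bfseries\Large Convolution of Gaussian measures on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algebraic criterion is given for the convolution of two Gaussian measures on
a simply connected nilpotent Lie group to be Gaussian. The criterion is always
sufficient. It is necessary under a H\"ormander type condition, which holds for
all pairs of Gaussian measures on groups of step two and, in any step, whenever
the convolution is absolutely continuous. In the latter case the convolution is
Gaussian if and only if the two measures commute.
\end{abstract}

\section{Introduction}

Gaussian measures on a locally compact Abelian group form a semigroup under
convolution (Parthasarathy \cite{PAR}). On a non-Abelian group they do not, and
one would like to know the pairs whose convolution is still Gaussian. For the
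3--dimensional Heisenberg group $\HH$ this question was studied by Pap
\cite{PAP02} for symmetric measures and by Barczy and Pap \cite{BP} in general.
According to \cite[Theorem 1.1]{BP}, the convolution is Gaussian exactly when
the two supports lie in Euclidean cosets of one Abelian subgroup, or the two
measures belong to one Gaussian semigroup up to a central Gaussian factor. The
proof compares Mehler type formulas for the Fourier transforms. No such formulas
are available on groups of higher step.

We consider an arbitrary simply connected nilpotent Lie group $G$ with Lie
algebra $\fg$, whose elements are regarded as left--invariant vector fields.
Let $X_1,X_2,\dots$ be a basis of $\fg$, and let $S^2(\fg)$ be the space of
operators $B=\frac12\sum b_{j,k}X_jX_k$ with real symmetric matrices
$(b_{j,k})$. We also view $B$ as a linear map $\fg^*\to\fg$ and as the
quadratic form $\xi\mapsto\frac12\xi(B\xi)$. The \emph{Gaussian measure with
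generator} $N=a+B$, where $a\in\fg$ and $B\in S^2(\fg)$ is positive
semidefinite, is the member $\mu_1$ of the convolution semigroup
$(\mu_t)_{t\geq0}$ generated by $N$. We call $a$ its \emph{drift} and the
elements of the range of $B$ its \emph{diffusion vectors}.

The space $\fs:=\fg\oplus S^2(\fg)$ is a finite dimensional nilpotent Lie
algebra under
\[
 \br{a+A}{c+C}:=[a,c]+[a,C]+[A,c],\qquad a,c\in\fg,\quad A,C\in S^2(\fg).
\]
This is the commutator of operators with the term $[A,C]$ left out. Let $\mu'$
and $\mu''$ be Gaussian measures with generators $N'=a'+B'$ and $N''=a''+B''$.
Let $\fl$ be the subalgebra of $\fs$ generated by $N'$ and $N''$, and let
\[
 N'\star N''=a^\star+B^\star:=N'+N''+\tfrac12\br{N'}{N''}+\cdots
\]
be their Campbell--Hausdorff product in $\fs$, which is a finite sum.

Let $\fg_0$ be the Lie algebra generated by the drifts and the diffusion vectors
of $\mu'$ and $\mu''$. Let $\fn$ be the ideal of $\fg_0$ generated by the
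diffusion vectors, and $\fz(\fn)$ its center. Then
$B',B'',B^\star\in S^2(\fn)$. An element of $S^2(\fn)$ will be called
\emph{regular} if its image in $S^2(\fv)$ is nondegenerate, where
$\fv:=\fn/([\fn,\fn]+\fz(\fn))$. For a positive semidefinite element this means
that its range and $\fz(\fn)$ together generate $\fn$. Our H\"ormander type
condition is the following.
\begin{itemize}
 \item[(H)] At least one of $B'$, $B''$, $B^\star$ is regular.
\end{itemize}

\begin{Thm}\label{MAIN}
Let $\mu'$ and $\mu''$ be Gaussian measures on a simply connected nilpotent Lie
group, and consider the conditions
\begin{itemize}
 \item[\rm(G1)] the second order parts of any two elements of $\fl$ commute as
  differential operators;
 \item[\rm(G2)] $B^\star$ is positive semidefinite.
\end{itemize}
If {\rm(G1)} and {\rm(G2)} hold, then $\mu'*\mu''$ is the Gaussian measure with
generator $N'\star N''$. Conversely, if $\mu'*\mu''$ is Gaussian and {\rm(H)}
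holds, then {\rm(G1)} and {\rm(G2)} hold.
\end{Thm}

Condition (H) is automatic when
\begin{equation}\label{AUTO}
 [\fg_0,\fn]\subset[\fn,\fn]+\fz(\fn).
\end{equation}
Indeed, $\fg_0$ then acts trivially on $\fv$. So $\fv$ is spanned by the images
of the diffusion vectors, and $B^\star$ has the same image in $S^2(\fv)$ as
$B'+B''$. The inclusion \eqref{AUTO} holds if $\fn=\fg_0$, if $G$ has step at
most two, and if $\fn$ is Abelian. In the first two cases the criterion takes
the following forms.

\begin{Cor}\label{AC}
Suppose that $a'$ and $a''$ belong to the Lie algebra generated by the diffusion
vectors of $\mu'$ and $\mu''$. This is so if both drifts vanish, and also if
$\mu'*\mu''$ is absolutely continuous. Then the following are equivalent:
\[
 {\rm(i)}\ \ \mu'*\mu''\text{ is Gaussian},\qquad
 {\rm(ii)}\ \ N'N''=N''N',\qquad
 {\rm(iii)}\ \ \mu'*\mu''=\mu''*\mu'.
\]
In this case the generator of $\mu'*\mu''$ is $N'+N''$.
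\end{Cor}

\begin{Cor}\label{TWO}
Let $G$ have step at most two, let $\mu'$ and $\mu''$ be arbitrary Gaussian
measures on $G$, and put $C:=[a',B'']-[a'',B']\in S^2(\fg)$. Then $\mu'*\mu''$
is Gaussian if and only if
\[
 \xi([B'\xi,B''\xi])=\xi([B'\xi,C\xi])=\xi([B''\xi,C\xi])=0
 \qquad\text{for all }\xi\in\fg^*
\]
and $B^\star=B'+B''+\frac12C+\frac1{12}[a'-a'',C]$ is positive semidefinite. Its
generator is then $a'+a''+\frac12[a',a'']+B^\star$.
\end{Cor}

Corollary \ref{TWO} covers the Heisenberg groups of all dimensions. For $\HH$
it also corrects the criterion quoted above, since the first alternative of
\cite[Theorem 1.1]{BP} is not sufficient without (G2). For example, if
$N'=\frac12X_1^2$ and $N''=X_2$, where $[X_1,X_2]=X_3$, then that alternative
holds but the convolution is not Gaussian (Remark \ref{HEIS}). In step three
there are Gaussian convolutions which are of neither the Abelian nor the
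commuting type (Remark \ref{EX}). We do not know whether (H) can be omitted from
the converse part of Theorem \ref{MAIN} (Remark \ref{OPEN}).

We are not aware of an earlier criterion on a non-Abelian nilpotent group other
than $\HH$. Avramidi \cite{AVR} computed products of two heat semigroups on the
Weyl algebra, and determined when the corresponding Laplacians commute. A
Gaussian measure on $G$ determines its semigroup, by Pap \cite{PAP94}; see also
Neuenschwander \cite{NEU}. Chevyrev, Friz and Ravot Licheri \cite{CFR} study a
related question in the free setting: must the logarithm of an expected
signature have order at most two if it is a polynomial?

The proof starts from the moment identity $\ee^{N'}\ee^{N''}=\ee^N$ in the
completed enveloping algebra. In step three or more the usual criteria for a
measure to be determined by its moments do not apply. In Section \ref{SUFF} we
therefore prove sufficiency by continuing the Fourier transform analytically in
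the intensity of the noise. Necessity is proved in Section \ref{CONV} by an
induction over central quotients. It rests on a spectral lemma for second order
operators (Section \ref{SPEC}) and a transcendence lemma for matrix exponentials
(Section \ref{MAT}).

\section{Preliminaries}\label{PREL}

We identify the real enveloping algebra $U(\fg)$ with the symmetric algebra
$\bigoplus_kS^k(\fg)$ by symmetrization. This identification commutes with Lie
algebra homomorphisms, with the adjoint action of $\fg$, and with multiplication
by central elements of $\fg$. An element has \emph{order} at most $k$ if it has
no components of degree greater than $k$. For $u\in S^k(\fg)$ and
$v\in S^l(\fg)$, the commutator $[u,v]$ has order at most $k+l-1$, and its
component of that degree is the Poisson bracket $\{u,v\}$. For
$A,C\in S^2(\fg)$ we have $\{A,C\}(\xi)=\xi([A\xi,C\xi])$ and
\begin{equation}\label{PARITY}
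 [A,C]-\{A,C\}\in\fg.
\end{equation}
Indeed, the anti--automorphism extending $X\mapsto-X$ acts on $S^k(\fg)$ as
$(-1)^k$, and it changes the sign of $[A,C]$.

Let $I$ be the ideal of $U(\fg)$ generated by $\fg$. A product of $m$ elements
of $\fg$ is a sum of symmetrized monomials in iterated brackets, each monomial
involving all $m$ factors. So if $\fg$ has step $r$, then
\[
 I^{rm}\subset\bigoplus_{k\geq m}S^k(\fg)\subset I^m .
\]
We give $U(\fg)$ the $I$--adic topology. By these inclusions it is the topology
of formal power series, and the completion is the algebra
$\widehat U(\fg)=\prod_kS^k(\fg)$. Every subspace of bounded order is discrete.

The map $\exp X\mapsto\ee^X$ is a homomorphism of $G$ into the units of
$\widehat U(\fg)$, and it is polynomial modulo each $I^m$. Its integral $M(\mu)$
collects the moments of a probability measure $\mu$, and
$M(\mu'*\mu'')=M(\mu')M(\mu'')$. The members of a Gaussian semigroup have
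moments of all orders, their coordinates being combinations of iterated
integrals of a Wiener process. It\^o's formula gives
$\frac{\dd}{\dd t}M(\mu_t)=M(\mu_t)N$, that is,
\begin{equation}\label{MOM}
 M(\mu_t)=\ee^{tN}.
\end{equation}

If (G1) holds, then $\br{\cdot}{\cdot}$ agrees on $\fl$ with the commutator of
$U(\fg)$. The same is true on the image of $\fl$ under the automorphism
$a+A\mapsto a+sA$ of $\fs$, where $s>0$. By the Campbell--Hausdorff formula,
(G1) thus implies
\begin{equation}\label{ALLS}
 \ee^{a'+sB'}\ee^{a''+sB''}=\ee^{a^\star+sB^\star},\qquad s>0.
\end{equation}

The Fourier transform of $\mu$ at a unitary representation $\pi$ is
$\pi(\mu):=\int\pi(g)\,\mu(\dd g)$. For a Gaussian semigroup, the contractions
$\pi(\mu_t)$ preserve the space of smooth vectors, because $\Ad$ is polynomial
and all moments are finite. On smooth vectors the generator of $(\pi(\mu_t))$ is
$\pi(N)$, so these vectors form a core for it. When $N=B$, the closure of
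$\pi(B)$ is self-adjoint and nonpositive.

\section{Fourier transform of a Gaussian measure and the proof of sufficiency}
\label{SUFF}

By \eqref{ALLS}, the first assertion of Theorem \ref{MAIN} follows from the next
proposition. The last step of its proof is the classical uniqueness argument of
Borel summation, due to Watson and Nevanlinna (see Sokal \cite{SOK}).

\begin{Pro}\label{BOREL}
Let $\mu'$, $\mu''$, $\mu$ be Gaussian measures with generators $a'+B'$,
$a''+B''$, $a+B$. If $\ee^{a'+sB'}\ee^{a''+sB''}=\ee^{a+sB}$ for all $s>0$, then
$\mu'*\mu''=\mu$.
\end{Pro}

\begin{proof}
Let $\pi$ be the regular representation of $G$. Consider a list of Gaussian
generators $a_j+B_j$, $1\leq j\leq q$, where $q\leq2$. For $s>0$ and
$t=j-1+\tau$ with $0\leq\tau\leq1$, let $\rho^s_t$ be the convolution, in this
order, of the Gaussian measures with generators $a_i+sB_i$, $i<j$, and
$\tau(a_j+sB_j)$. Put
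\[
 g_t:=\exp a_1\cdots\exp a_{j-1}\exp(\tau a_j),\qquad
 B(t):=\Ad(g_t)B_j,\qquad F_t(s):=\pi(\rho^s_t)\pi(g_t)^{-1}.
\]
For a smooth vector $\phi$ we have
$\frac{\dd}{\dd t}F_t(s)\phi=sF_t(s)\pi(B(t))\phi$. Iteration gives
\begin{equation}\label{DYSON}
 F_q(s)\phi=\sum_{k<n}s^k\pi(R_k)\phi
 +s^n\int_{0<t_1<\dots<t_n<q}F_{t_1}(s)\,\pi\big(B(t_1)\cdots B(t_n)\big)\phi\;
 \dd t_1\cdots\dd t_n,
\end{equation}
where $R_0:=1$ and
\[
 R_k:=\int_{0<t_1<\dots<t_k<q}B(t_1)\cdots B(t_k)\,\dd t_1\cdots\dd t_k\in U(\fg).
\]
The same computation in $U(\fg)/I^m$ shows that
$M(\rho^s_q)\,\ee^{-\log g_q}=\sum_ks^kR_k$.

Next we let $s$ be complex. Write $\overline B_j$ for the closure of $\pi(B_j)$.
For $s>0$, Trotter's product formula \cite{TRO} represents the Fourier transform
of the Gaussian measure with generator $\tau(a_j+sB_j)$ as the strong limit of
\[
 \Big(\ee^{s\tau\overline B_j/m}\,\pi\big(\exp(\tau a_j/m)\big)\Big)^m,
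 \qquad m\to\infty.
\]
These operators are contractions and depend holomorphically on $s$ in the
half--plane $\Re s>0$. By Vitali's theorem they converge weakly in the whole
half--plane. Thus $F_t(s)$ extends holomorphically to it, is weakly measurable
in $t$, and satisfies $\|F_t(s)\|\leq1$. By the identity theorem, \eqref{DYSON}
remains valid there in the weak sense.

By Nelson \cite{NEL}, there is a dense set of smooth vectors $\phi$ satisfying
$\|\pi(X_{j_1}\cdots X_{j_k})\phi\|\leq c^{k+1}k!$ for all $k$ and all indices,
with $c$ depending on $\phi$. The coefficients of $B(t)$ are bounded in $t$. For
such a vector the remainder in \eqref{DYSON} therefore has norm at most
\[
 |s|^n\,\frac{2^n}{n!}\,c_1^{n+1}(2n)!\leq c_2^{n+1}\,n!\,|s|^n,\qquad\Re s>0.
\]

Apply this to the list $(a+B)$ and to the list $(a'+B',a''+B'')$. Denote the
resulting functions $F_q$ by $F$ and $\widetilde F$. Modulo $I^m$ the hypothesis
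is a polynomial identity in $s$. Hence the two lists have the same endpoint
$g_q$ and the same elements $R_k$. For a vector $\phi_1$ put
$h(w):=\langle(\widetilde F(1/w)-F(1/w))\phi,\phi_1\rangle$. This function is
holomorphic for $\Re w>0$, and $|h(w)|\leq c_3^{n+1}n!\,|w|^{-n}$ for every
$n\geq0$. Choosing $n=\lfloor|w|/(\ee c_3)\rfloor$ we get
\[
 |h(w)|\leq\ee c_3\exp\{-|w|/(\ee c_3)\}.
\]
A bounded holomorphic function $h\not\equiv0$ on the half--plane satisfies
$\int_\RR(1+y^2)^{-1}\log|h(1+iy)|\,\dd y>-\infty$. So $h\equiv0$. Taking $w=1$
gives $\pi(\mu'*\mu'')=\pi(\mu)$, and the regular representation separates
probability measures.
\end{proof}

\section{Second order operators commuting with a sub-Laplacian}\label{SPEC}

In this section $\fn$ is any nilpotent Lie algebra, and $\pi$ runs over the
irreducible unitary representations of the corresponding simply connected group.
We use three standard facts.
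\begin{itemize}
 \item If $B\in S^2(\fn)$ is positive semidefinite and its range generates
  $\fn$, then the Gaussian measure with generator $B$ has a Schwartz density.
  This follows from the heat kernel bounds in \cite[Chapter IV]{VSC}.
 \item Each $\pi$ maps Schwartz functions to compact operators whose range
  consists of smooth vectors \cite[Chapter 4]{CG}.
 \item An element of $U(\fn)$ annihilated by every $\pi$ is zero. This follows
  from the Fourier inversion formula \cite[Chapter 4]{CG}.
\end{itemize}
For $B$ as in the first item, $\pi(B)$ consequently has an orthonormal basis of
eigenvectors. Its eigenspaces are finite dimensional and consist of smooth
vectors, and they are preserved by every element of $U(\fn)$ commuting with $B$.
Note that the elements of $S^k(\fn)$ act by symmetric operators if $k$ is even,
and by skew--symmetric operators if $k$ is odd.

\begin{Lem}\label{TRACE}
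Let $v\in\fn$. Suppose that for each $\pi$ the compression of $\pi(v)$ to some
nonzero finite dimensional space of smooth vectors has trace zero. Then $v=0$.
\end{Lem}

\begin{proof}
If $v\neq0$, then $v$ is nonzero and central modulo a suitable term of the lower
central series. Some irreducible representation of this quotient maps $v$ to a
nonzero scalar, contrary to the assumption.
\end{proof}

\begin{Lem}\label{QUAD}
Let $B\in S^2(\fn)$ be positive semidefinite and regular, and put
$\beta:=\{B,\cdot\}$.
\begin{itemize}
 \item[\rm(a)] If $A,C\in S^2(\fn)$ and $\{A,B\}=\{C,B\}=\{A,C\}=0$, then
  $[A,C]=0$.
 \item[\rm(b)] If $w\in S^2(\fn)$ and $\beta^kw=0$ for some $k\geq1$, then
  $\beta w=0$.
\end{itemize}
\end{Lem}

\begin{proof}
Adding to $B$ the squares of a basis of $\fz(\fn)$ changes none of the brackets.
So we may assume that the range of $B$ generates $\fn$. This property passes to
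quotients of $\fn$.

(a) By \eqref{PARITY}, the commutators $[A,B]$, $[C,B]$ and $[A,C]$ belong to
$\fn$. The first two have zero compression to each eigenspace of $\pi(B)$, so
they vanish by Lemma \ref{TRACE}. Then $\pi(A)$ and $\pi(C)$ preserve these
eigenspaces, and $\pi([A,C])$ has trace zero on each of them. Lemma \ref{TRACE}
gives $[A,C]=0$.

(b) We use induction on $\dim\fn$ and, for fixed $\fn$, on $k$. The cases
$\fn=0$ and $k=1$ are trivial. Otherwise let $Z\neq0$ be central in $\fn$. The
assertion for $\fn/\RR Z$ gives $\beta w=Zw_1$ with $w_1\in S^2(\fn)$. Then
$\beta^{k-1}w_1=0$, so $\beta w_1=0$ by induction, and $[B,w_1]=0$ by (a). Part
(a) for $\fn/\RR Z$ shows that $[B,w]$ vanishes modulo $Z$. In view of
\eqref{PARITY},
\[
 u:=[B,w]=Zw_1+cZ\qquad\text{for some }c\in\RR.
\]
So $u$ commutes with $B$, and $\pi(u)$ preserves each eigenspace of $\pi(B)$.
Its compression to such a space is zero, because $u=[B,w]$. Thus the
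skew--symmetric operator $\pi(u)$ annihilates an orthonormal basis, and it must
vanish. As $\pi$ is arbitrary, $u=0$, and so $w_1=0$.
\end{proof}

\section{Products of matrix exponentials}\label{MAT}

Wermuth \cite{WER} used Lindemann's theorem to show that matrices with algebraic
entries commute if their exponentials do. We apply the same idea over a function
field. The linear independence needed here is an elementary case of the theorem
of Ax \cite{AX}, and we include its proof.

\begin{Lem}\label{EXP}
Let $T_1,T_2,T_3$ be square matrices over $\RR[\lambda]$ which are nilpotent at
$\lambda=0$ and satisfy $\ee^{T_1}\ee^{T_2}=\ee^{T_3}$ over $\RR[[\lambda]]$.
Let $K$ be a finite extension of $\CC(\lambda)$ containing their eigenvalues,
and let $\Sigma_i$ be the semisimple part of $T_i$ over $K$. Then each
$\Sigma_i$ commutes with each $T_j$.
\end{Lem}

\begin{proof}
Embed $K$ in a field $\CC((\lambda^{1/p}))$. All the eigenvalues have positive
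valuation. Let $\Gamma\subset K$ be the additive group they generate. It is free
Abelian of finite rank.

The series $\ee^\gamma$, $\gamma\in\Gamma$, are linearly independent over $K$.
Otherwise take a shortest relation, divide it by one of its terms and
differentiate. The resulting shorter relation is trivial, so
$\dd c/c=-\dd\gamma$ for some $c\in K\setminus\{0\}$ and
$\gamma\in\Gamma\setminus\{0\}$. Since $\gamma$ is not constant, $\dd\gamma$ has
a pole of order at least two on the compact Riemann surface of $K$. But
$\dd c/c$ has only simple poles, a contradiction.

Write $\Sigma_i=\sum_\gamma\gamma\,\Pi_i(\gamma)$ in terms of spectral
projections, and put $V_i:=\ee^{T_i-\Sigma_i}$. These matrices have entries in
$K$, and $\ee^{T_i}=\sum_\gamma\ee^\gamma\Pi_i(\gamma)V_i$. Comparison of the
coefficients of $\ee^\gamma$ gives
\[
 \sum_{\gamma_1+\gamma_2=\gamma}\Pi_1(\gamma_1)V_1\Pi_2(\gamma_2)V_2
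 =\Pi_3(\gamma)V_3,\qquad\gamma\in\Gamma.
\]
Choose a homomorphism $\chi:\Gamma\to\ZZ$ which is injective on the finite set
of all the eigenvalues, and put $H_i:=\sum_\gamma\chi(\gamma)\Pi_i(\gamma)$.
Multiplying by $\ee^{t\chi(\gamma)}$ and summing, we obtain
\[
 \ee^{tH_1}V_1\,\ee^{tH_2}V_2=\ee^{tH_3}V_3
\]
over $K[[t]]$. In particular $V_1V_2=V_3$. Put $H_1':=V_2^{-1}H_1V_2$ and
$H_2':=V_1H_2V_1^{-1}$. Since $V_i$ commutes with $H_i$, we get
$\ee^{tH_1}\ee^{tH_2'}=\ee^{tH_3}=\ee^{tH_1'}\ee^{tH_2}$. The coefficients of
$t$ and $t^2$ show that
\[
 H_3=H_1+H_2'=H_1'+H_2,\qquad[H_1,H_2']=[H_1',H_2]=0.
\]
So $H_3$ commutes with $H_1$ and $H_2$. Conjugation by $V_1$ shows that
$[H_1,H_2]=0$ and $H_3=V_1(H_1+H_2)V_1^{-1}$. Therefore
\[
 \Delta:=H_3-H_1-H_2=H_2'-H_2=H_1'-H_1
\]
is diagonalizable with integer eigenvalues. The last two expressions give
$\tr(\Delta H_1)=\tr(\Delta H_2)=0$. Together with
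$\tr H_3^2=\tr(H_1+H_2)^2$ this yields $\tr\Delta^2=0$, so $\Delta=0$.

Thus $H_1$ commutes with $V_2$, $H_2$ commutes with $V_1$, and $H_3=H_1+H_2$. It
follows that each $H_i$ commutes with each $H_j$ and each $V_j$. This proves the
lemma, because $\Sigma_j$ is a polynomial in $H_j$ and
$T_j-\Sigma_j=\log V_j$.
\end{proof}

\section{Convolution of Gaussian measures}\label{CONV}

Suppose that (H) holds and that $\mu'*\mu''$ is Gaussian with generator $N=a+B$.
By \eqref{MOM},
\begin{equation}\label{ID}
 \ee^{N'}\ee^{N''}=\ee^N.
\end{equation}
Taking logarithms, we see that $N\in\widehat U(\fg_0)$. We may therefore assume
that $\fg=\fg_0$. In $\fg/\fn$ the identity \eqref{ID} shows that the image of
$B$ is zero. As $B$ is positive semidefinite, $B\in S^2(\fn)$. In
$\fg/[\fn,\fn]$ condition (G1) holds trivially, so by \eqref{ALLS} the images of
$B$ and $B^\star$ in this quotient coincide. Thus one of $B'$, $B''$, $B$ is
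regular.

Write $P_1,P_2,P_3$ for $N',N'',N$ and $B_1,B_2,B_3$ for $B',B'',B$. Fix $i_0$
such that $B_{i_0}$ is regular. Let $L$ be the Lie subalgebra of $U(\fg)$
generated by $P_1,P_2,P_3$, with the induced topology. Put
\[
 x_i:=\ad P_i,\qquad\beta_i:=\{B_i,\cdot\},\qquad L_m:=L\cap I^m.
\]
The elements $x_{i_1}\cdots x_{i_k}P_j$, $k\geq0$, span $L$. The ideals $L_m$
have finite codimension and $x_iL_m\subset L_{m+1}$. By \eqref{ID},
\begin{equation}\label{ADID}
 \ee^{x_1}\ee^{x_2}=\ee^{x_3}\qquad\text{on }L/L_m,\quad m\geq1.
\end{equation}

We want to show that all elements of $L$ have order at most two. The induction
requires a more general statement. Let $\fk$ be the quotient of $\fg$ by an
ideal contained in $\fn$, and let $\fm$ be the image of $\fn$ in $\fk$. We keep
the notation $P_i$, $B_i$ for the images in $U(\fk)$. The element $B_{i_0}$ is
still regular with respect to $\fm$. Put
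\[
 \cW:=\RR\oplus\fk\oplus S^2(\fm)\subset U(\fk).
\]
If $u\in\cW$ has second order component $w$, then by \eqref{PARITY}
\begin{equation}\label{CUBIC}
 [P_i,u]\in\beta_iw+\cW,\qquad\beta_iw\in S^3(\fm).
\end{equation}
A continuous linear map $\psi:L\to U(\fk)$ will be called \emph{admissible} if
\begin{equation}\label{ADM}
 \psi(P_i)\in\cW,\qquad\psi(x_if)-[P_i,\psi(f)]\in\cW,\qquad
 f\in L,\quad i=1,2,3.
\end{equation}
For example, the natural map $L\to U(\fk)$ is admissible.

\begin{Pro}\label{KEY}
Every admissible map takes its values in $\cW$.
\end{Pro}

\begin{proof}
We use induction on $\dim\fm$. If $\fm=0$, then $[P_i,\cW]\subset\cW$, and the
assertion follows at once from \eqref{ADM}. Let $\fm\neq0$, and choose
$Z\in\fm\setminus\{0\}$ central in $\fk$. Put $\overline\fk:=\fk/\RR Z$, and let
$\overline\cW$ be the corresponding subspace of $U(\overline\fk)$. A linear
complement of $\RR Z$ in $\fk$ identifies $U(\fk)$ with the
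$\RR[Z]$--module $U(\overline\fk)[Z]$, and then
$\overline\cW\subset\cW\subset\overline\cW[Z]$. Let $\psi:L\to U(\fk)$ be
admissible.

\smallskip
\emph{Step 1: $\psi(L)\subset\overline\cW[Z]$.}
Write $\psi=\sum_kZ^k\psi_k$ with continuous linear maps
$\psi_k:L\to U(\overline\fk)$. For $u\in U(\overline\fk)$, compute $[P_i,u]$ in
$U(\fk)$ and expand it in powers of $Z$. The constant coefficient is the
commutator computed in $U(\overline\fk)$. If $u\in\overline\cW$, then all other
coefficients lie in $\overline\cW$, by \eqref{CUBIC}. Now suppose that
$\psi_0,\dots,\psi_{k-1}$ take their values in $\overline\cW$. Taking the
coefficient of $Z^k$ in \eqref{ADM}, we find that $\psi_k$ is admissible for
$\overline\fk$. By the induction hypothesis it takes its values in
$\overline\cW$. Induction on $k$ proves the claim.

\smallskip
\emph{Step 2: there is an $n$ such that $\psi(x_i^nf)=0$ for all $i$ and all
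$f\in L$.}
The maps $f\mapsto\psi(x_if)-[P_i,\psi(f)]$ are continuous with values in the
discrete space $\cW$. Hence they vanish on $L_m$ for some $m$. Consider the
$\RR[Z]$--linear map
\[
 \Psi:\RR[Z]\otimes L\to
 E:=\big(\RR[Z]\otimes L/L_m\big)\oplus\overline\cW[Z],\qquad
 \Psi(1\otimes f):=\big(1\otimes(f+L_m),\,\psi(f)\big).
\]
Its kernel lies in $\RR[Z]\otimes L_m$, where $\psi$ intertwines $x_i$ with
$[P_i,\cdot]$. So the kernel is invariant under the $x_i$, and is therefore an
ideal. Thus the image $\Lambda$ of $\Psi$ is a Lie algebra over $\RR[Z]$,
generated by the images $p_i$ of the $P_i$. It is a free module of finite rank,
being a submodule of $E$. Let $T_i$ be the matrix of $\ad p_i$ on $\Lambda$.

By the theorem on elementary divisors, there is a $c$ such that
$\Lambda\cap Z^{k+c}E\subset Z^k\Lambda$ for all $k$. By the continuity of
$\psi$, for each $k$ there is an $m'\geq m$ such that
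$\Psi(L_{m'})\subset Z^{k+c}E$. Thus $\Lambda/Z^k\Lambda$ is a quotient of
$\RR[Z]\otimes L/L_{m'}$. It follows that the $T_i$ are nilpotent at $Z=0$ and,
by \eqref{ADID}, that $\ee^{T_1}\ee^{T_2}=\ee^{T_3}$ over $\RR[[Z]]$.

We apply Lemma \ref{EXP}. The semisimple part $\Sigma_i$ of the derivation $T_i$
is a derivation of $K\otimes\Lambda$, and
$\ad(\Sigma_ip_j)=[\Sigma_i,T_j]=0$. So $\Sigma_ip_j$ is central, and in
particular $T_i\Sigma_ip_j=0$. Since $T_i$ is injective on the range of
$\Sigma_i$, we get $\Sigma_ip_j=0$. The $p_j$ generate the algebra, so
$\Sigma_i=0$. Hence each $T_i$ is nilpotent, which gives the claim.

\smallskip
\emph{Step 3: conclusion.}
Let $f\in L$ satisfy $\psi(f)\in\cW$, and let $w$ be the second order component
of $\psi(f)$. By \eqref{ADM} and induction on $k$, the element $\psi(x_i^kf)$
has order at most $k+2$, and its component of degree $k+2$ is $\beta_i^kw$.
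Step 2 gives
\begin{equation}\label{NILP}
 \beta_i^nw=0,\qquad i=1,2,3.
\end{equation}
What we have shown so far holds for every admissible map into $U(\fk)$. Apply it
to the natural map and $f=P_j$. Then Lemma \ref{QUAD}(b) gives
$\{B_{i_0},B_j\}=0$ in $U(\fk)$, so $\beta_{i_0}$ and $\beta_j$ commute.

Returning to $\psi$ and $f$, we obtain $(\beta_{i_0}+\beta_j)^{2n}w=0$ from
\eqref{NILP}. Both $B_{i_0}$ and $B_{i_0}+B_j$ are positive semidefinite and
regular. Lemma \ref{QUAD}(b) gives $\beta_{i_0}w=0$ and
$(\beta_{i_0}+\beta_j)w=0$, whence $\beta_jw=0$. By \eqref{CUBIC} and
\eqref{ADM}, $\psi(x_jf)\in\cW$. So the subspace $\psi^{-1}(\cW)$ contains the
$P_j$ and is invariant under the $x_j$. It is therefore all of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Sufficiency was proved in Section \ref{SUFF}. For the converse, apply
Proposition \ref{KEY} to the inclusion $L\subset U(\fg)$. Since $L\subset I$, we
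get $L\subset\fg\oplus S^2(\fn)$. Let $A$ and $C$ be the second order parts of
two elements of $L$. The commutator of these elements lies in $L$, so its third
order component $\{A,C\}$ vanishes. In the same way
$\{A,B_{i_0}\}=\{C,B_{i_0}\}=0$. Lemma \ref{QUAD}(a) gives $[A,C]=0$. Thus the
commutator agrees with $\br{\cdot}{\cdot}$ on $L$. Consequently $\fl\subset L$,
and (G1) holds. Comparing \eqref{ALLS} with \eqref{ID}, we find
$N=N'\star N''$. In particular $B^\star=B$, and (G2) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AC}]
If $\mu'*\mu''$ is absolutely continuous, then its image in the vector space
$G/[G,G]$ is a nondegenerate normal distribution. The diffusion vectors then
span $\fg$ modulo $[\fg,\fg]$, and so they generate $\fg$. This justifies the
second sentence of the corollary. Under the hypothesis of the corollary,
$\fn=\fg_0$, the range of $B'+B''$ generates $\fn$, and (H) holds. Put
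$v:=[a',a'']$ and $C:=[a',B'']-[a'',B']$, so that
\[
 [N',N'']=v+C+[B',B''].
\]

Assume (i). By (G1), the operators $B'$, $B''$ and $C$ commute. Let $\pi$ be an
irreducible unitary representation of $\exp\fn$. By Section \ref{SPEC}, applied
to $B'+B''$, there is an orthonormal basis $(\phi_j)$ of smooth joint
eigenvectors of $\pi(B')$ and $\pi(B'')$, with real eigenvalues $E_j'$ and
$E_j''$. The joint eigenspaces are finite dimensional. The operator $\pi(C)$
preserves them, and by the definition of $C$ its compression to each of them is
zero. So $\pi(C)=0$ for every $\pi$, and $C=0$.

Let $\alpha'_{j,k}$ and $\alpha''_{j,k}$ be the matrix entries of $\pi(a')$ and
$\pi(a'')$ in this basis. The equation $C=0$ reads
\[
 (E_k''-E_j'')\,\alpha'_{j,k}=(E_k'-E_j')\,\alpha''_{j,k}.
\]
If $\phi_j$ and $\phi_k$ lie in different joint eigenspaces, then
$(\alpha'_{j,k},\alpha''_{j,k})$ and $(\alpha'_{k,j},\alpha''_{k,j})$ are both
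multiples of the nonzero vector $(E_k'-E_j',E_k''-E_j'')$. Such indices $k$
contribute nothing to
\[
 \langle\pi(v)\phi_j,\phi_j\rangle
 =\sum_k\big(\alpha'_{j,k}\alpha''_{k,j}-\alpha''_{j,k}\alpha'_{k,j}\big).
\]
Summing over the $\phi_j$ in one joint eigenspace, we obtain the trace of a
commutator of finite matrices, which is zero. Lemma \ref{TRACE} gives $v=0$, and
(ii) follows.

Assume (ii). The components of degrees two and three give $C=0$ and
$\{B',B''\}=0$. Lemma \ref{QUAD}(a) with $B=B'+B''$ gives $[B',B'']=0$, and then
$v=0$. So $\fl$ is spanned by $N'$ and $N''$, and (G1) and (G2) hold. By Theorem
\ref{MAIN}, both $\mu'*\mu''$ and $\mu''*\mu'$ are Gaussian with generator
$N'+N''$. This proves (i) and (iii).

Finally, (iii) implies that $\ee^{N'}$ and $\ee^{N''}$ commute. Then so do their
logarithms, which is (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{TWO}]
Here \eqref{AUTO} holds, so (H) is satisfied and $B'+B''$ is regular. We have
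$\br{N'}{N''}=[a',a'']+C$. The brackets of $N'$ and $N''$ with this element are
$[a',C]$ and $[a'',C]$. They belong to $S^2([\fg,\fg])$, which is central both
in $U(\fg)$ and in $\fs$. This gives the stated formula for $N'\star N''$, and
shows that (G1) amounts to the commutativity of $B'$, $B''$ and $C$. By Lemma
\ref{QUAD}(a) with $B=B'+B''$, the latter is equivalent to
$\{B',B''\}=\{B',C\}=\{B'',C\}=0$. Now apply Theorem \ref{MAIN}.
\end{proof}

\begin{Rem}\label{HEIS}
Let $G=\HH$, with $[X_1,X_2]=X_3$. If the diffusion vectors of $\mu'$ and
$\mu''$ generate $\fg$, then Corollary \ref{AC} applies. Otherwise, after a
rotation, they lie in $\RR X_1+\RR X_3$. This is the case of the first
alternative in \cite[Theorem 1.1]{BP}, and (G1) is automatic. With
$\kappa:=a_2''b_{1,1}'-a_2'b_{1,1}''$, the entries of $B^\star$ which can be
nonzero are
\begin{gather*}
 b_{1,1}=b_{1,1}'+b_{1,1}'',\qquad
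 b_{1,3}=b_{3,1}=b_{1,3}'+b_{1,3}''+\tfrac12\kappa,\\
 b_{3,3}=b_{3,3}'+b_{3,3}''+a_2''b_{1,3}'-a_2'b_{1,3}''
         +\tfrac16(a_2''-a_2')\kappa,
\end{gather*}
in agreement with \cite[Lemma 6.2]{BP}. By Corollary \ref{TWO}, the convolution
is Gaussian if and only if
\[
 b_{1,1}b_{3,3}\geq b_{1,3}^2 .
\]
This inequality is missing from \cite[Theorems 1.1 and 6.2]{BP}. For
$N'=\frac12X_1^2$ and $N''=X_2$ it would read $\frac16\geq\frac14$. The failure
can also be seen directly. In exponential coordinates this convolution is
supported by the line $\{(x,1,x/2):x\in\RR\}$, while a Gaussian measure with
$b_{1,1}=a_2=1$ is never supported by a line \cite[Lemma 4.2]{BP}.
\end{Rem}

\begin{Rem}\label{EX}
Let $\fg$ be the step three Lie algebra with basis
$X_0,X_1,X_2,X_3,Y_1,Y_2,Y_3,Z$ and nonzero brackets
\begin{gather*}
 [X_1,X_2]=Y_3,\quad[X_2,X_3]=Y_1,\quad[X_3,X_1]=Y_2,\quad
 [X_0,X_i]=Y_i\quad(i=1,2,3),\\
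 [X_1,Y_2]=[Y_1,X_2]=Z,\qquad[X_0,Y_3]=2Z.
\end{gather*}
Put $B:=\frac12(X_1^2+X_2^2+X_3^2)$, $N':=X_0+B$ and $N'':=-X_0$. Then $\fn$ is
spanned by the basis vectors other than $X_0$, and
$[N',N'']=C:=X_1Y_1+X_2Y_2+X_3Y_3$. One computes
\[
 \{C,X_1\}=-ZX_2,\qquad\{C,X_2\}=ZX_1,\qquad\{C,X_3\}=0.
\]
So $\{B,C\}=0$, and $[B,C]=0$ by Lemma \ref{QUAD}(a). The element
$[X_0,C]=Y_1^2+Y_2^2+Y_3^2+2X_3Z$ is central in $U(\fn)$, and so are its further
commutators with $X_0$. Hence (G1) holds. Moreover
$N'\star N''=\int_0^1\Ad(\exp tX_0)B\,\dd t$ is positive semidefinite. Thus
$\mu'*\mu''$ is Gaussian, although the diffusion vectors do not commute and
$[N',N'']$ is not even central in $U(\fn)$.
\end{Rem}

\begin{Rem}\label{OPEN}
It is natural to conjecture that (G1) and (G2) are necessary without any
additional hypothesis. We have not proved this. A counterexample would require a
group of step at least three, a singular convolution, and all three of $B'$,
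$B''$, $B^\star$ degenerate on $\fv$. Condition (H) enters our argument only
through Lemma \ref{QUAD}, and part (b) of that lemma fails without regularity.
On $\HH$, the elements $B=\frac12X_1^2$ and $w=X_2^2$ satisfy $\beta^3w=0$ and
$\beta w\neq0$.
\end{Rem}

\end{document}
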